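# Single-World and Quasiprobability Foundations for the Nested Markov Model

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In a recent paper, *Bounding Classical and Quantum Correlations in Bayesian Networks with Quasiprobabilities*, Becsi and Hoban (2026) consider directed acyclic graphs (DAGs) with hidden variables whose conditional probability tables sum to one but may contain negative entries. They conjecture that, for every DAG, the observed distributions generated in this way are exactly those of the nested Markov model (Richardson, Evans, Robins and Shpitser, 2023).

The nested model is defined by constraints, and the conjecture would supply a mechanism that generates it. Ordinary hidden variables do not, because they also impose inequalities, such as those of Bell and of Pearl (1995). Quantum and more general hidden systems do not fill the model either (Henson, Lal and Pusey, 2014; Zhang and Wang, 2024). Evans (2018) proved that the ordinary hidden variable model has the same dimension as the nested model. This leaves the conjecture open, since a real polynomial map of full rank may miss an open set.

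The conjecture is known for Bell scenarios (Degorre et al., 2009; Abramsky and Brandenburger, 2011; Al-Safi and Short, 2013). Becsi and Hoban show that signed models always obey the nested factorization. They prove the converse for tree-structured graphs in which no observed variable has a child.

We prove the converse for every DAG, by an explicit construction. Thus the conjecture holds for all strictly positive distributions. It also holds for distributions with zeros when the factors in the nested factorization may be signed, as they are in Becsi and Hoban's argument. We show that with zeros the equality fails under two other natural definitions of the nested model. The construction also gives the complete equality constraints on any collection of experiments with positive distributions, and a complete criterion for identifying polynomial functionals from them.

Our method comes from Richardson and Robins (2023). They impose a Markov property only on the worlds in which every target is intervened upon, retain the natural values of the targets, and recover all other distributions by *distributional consistency*. Their formulation needs no common probability space, and it continues to make sense for signed distributions. We run it backwards, building the fully intervened worlds from the observed one.

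## 2 Relating Hidden Variable Models and Nested Models

Let $\mathcal D$ be a DAG with observed vertices $V$ and hidden vertices $L$. Each $v\in V$ has a finite state space $\mathfrak X_v$ with at least two elements, and $\mathfrak X_S\equiv\times_{v\in S}\mathfrak X_v$. A *signed kernel* is a real function $k(x\mid y)$ with $\sum_x k(x\mid y)=1$ for all $y$. A *signed distribution* is a signed kernel with no conditioning argument.

**Definition 1.** A *signed model* for $\mathcal D$ consists of finite state spaces for the hidden vertices and a signed kernel $k_i(x_i\mid x_{\mathrm{pa}_{\mathcal D}(i)})$ for each $i\in V\cup L$. Its observed distribution is
$$
p(x_V)=\sum_{x_L}\prod_{i\in V\cup L}k_i(x_i\mid x_{\mathrm{pa}_{\mathcal D}(i)}).\tag{1}
$$
The model is *non-negative* if every $k_i$ is non-negative.

Let $\mathcal W$ be the set of probability distributions of the form (1). This is the *quasi set* of Becsi and Hoban. Let $\mathcal M\subseteq\mathcal W$ be the set arising from non-negative models.

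Call a directed path *hidden* if all its intermediate vertices lie in $L$. The *latent projection* $\mathcal G$ has vertex set $V$. It has an edge $v\to w$ if there is a hidden path from $v$ to $w$, and an edge $v\leftrightarrow w$ if some $l\in L$ has hidden paths to both $v$ and $w$.

We write $\mathrm{pa}(S)$ for the union of the parent sets in $\mathcal G$ of the vertices in $S$. Note that $\mathrm{pa}(S)$ may intersect $S$. A non-empty set is *connected* if it is connected by the bidirected edges among its own members. The *districts* of $S$ are its maximal connected subsets.

A family $\mathcal R$ of subsets of $V$ is *closed* if, whenever it contains $S$, it contains the districts of $S$ and the sets $S\setminus\{v\}$ for $v\in S\setminus\mathrm{pa}(S)$.

**Definition 2 (Nested factorization).** A *nested system* on a closed family $\mathcal R$ assigns to each $S\in\mathcal R$ a real function $q_S$ of $x_{S\cup\mathrm{pa}(S)}$, such that $q_\emptyset=1$ and
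$$
q_S=\prod_{D\text{ a district of }S}q_D,\tag{2}
$$
$$
\sum_{x_v}q_S=q_{S\setminus\{v\}}\qquad\text{for }v\in S\setminus\mathrm{pa}(S).\tag{3}
$$

This is the recursive factorization of Evans (2018) and Evans and Richardson (2019). As in Richardson et al. (2023), one kernel is attached to each set, however that set is reached.

Let $\mathcal R_V$ be the smallest closed family containing $V$. We distinguish three sets of probability distributions on $\mathfrak X_V$:

- $\mathcal N$, those equal to $q_V$ for some nested system on $\mathcal R_V$;
- $\mathcal N_+$, those for which the system can be chosen non-negative;
- $\mathcal N_{\rm alg}$, those satisfying every polynomial equation that holds on $\mathcal M$.

**Theorem 3.** *For every DAG $\mathcal D$:*

*(i) $\mathcal W=\mathcal N$.*

*(ii) $\mathcal N_+\subseteq\mathcal W\subseteq\mathcal N_{\rm alg}$, and these three sets contain the same strictly positive distributions.*

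*Moreover:*

*(iii) There is a DAG with five binary observed variables for which both inclusions in (ii) are strict.*

We prove (i) in §§3–4, and (ii) and (iii) in §5.

## 3 Signed Single-World Models

For $B\subseteq V$ and $b\in\mathfrak X_B$, let $p(V(b))$ denote a signed distribution on $\mathfrak X_V$. It describes the world in which $B$ is set to $b$. As in a Single-World Intervention Graph (Richardson and Robins, 2013), the coordinates in $B$ are the *natural* values of the targets, which may differ from the assigned values $b$. We call the collection of these distributions, over all $B$ and $b$, a *single-world family*. The observed distribution corresponds to $B=\emptyset$.

A signed model induces such a family. In (1), replace $x_v$ by $b_v$, for each $v\in B$, wherever it occurs to the right of a conditioning bar. Summing in reverse topological order shows that the result has total mass one.

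### 3.1 Distributional consistency for signed families

The following is Definition 2 of Richardson and Robins (2023), with every observed variable a target.

**Definition 4.** A single-world family obeys *distributional consistency* if, for all $B\subseteq V$, $v\notin B$, $b\in\mathfrak X_B$ and $x\in\mathfrak X_V$,
$$
p(V(b,x_v)=x)=p(V(b)=x).
$$

For $a\in\mathfrak X_V$ define the *fully intervened kernel* $r(x\mid a)\equiv p(V(a)=x)$. Applying Definition 4 to each vertex outside $B$ in turn gives
$$
p(V(b)=x)=r(x\mid b,x_{V\setminus B}),\qquad\text{and in particular}\qquad p(x)=r(x\mid x).\tag{4}
$$
In words, $r$ determines the whole family, and the observed distribution is its diagonal. Entries of $r$ at which a natural value differs from the assigned value do not appear in $p$. We will use the freedom to choose these entries.

### 3.2 Markov property defining the model

Let $r_S(x_S\mid a)\equiv\sum_{x_{V\setminus S}}r(x\mid a)$.

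**Definition 5.** A signed kernel $r$ is *Markov* for $\mathcal G$ if, for every $S\subseteq V$:

(a) $r_S$ depends on $a$ only through $a_{\mathrm{pa}(S)}$;

(b) $r_S$ is the product of the $r_D$ over the districts $D$ of $S$.

Without bidirected edges this says that $r=\prod_v r_v(x_v\mid a_{\mathrm{pa}(v)})$, which is the local property of Richardson and Robins (2023, Definition 7) with all variables as targets. Condition (b) is the connected set property of Richardson (2003), imposed separately in each world.

**Lemma 6.** *The family induced by a signed model obeys distributional consistency, and its fully intervened kernel is Markov for $\mathcal G$.*

*Proof:* Consistency holds because replacing $x_v$ by an assigned value equal to $x_v$ changes no factor.

Let $L_S$ be the set of hidden vertices with a hidden path to $S$. In the expression for $r$, each observed $x_v$ occurs only in its own factor, so the factors for $v\in V\setminus S$ sum to one. The vertices in $L\setminus L_S$ have no children in $S\cup L_S$, and may then be summed out in reverse topological order. Hence
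$$
r_S=\sum_{x_{L_S}}\prod_{i\in S\cup L_S}k_i,
$$
with all observed parents evaluated at $a$. These observed parents form the set $\mathrm{pa}(S)$, which gives (a).

The sets $L_D$, for districts $D$ of $S$, cover $L_S$. They are disjoint, because a common element would give a bidirected edge between two districts. Every hidden parent of a vertex in $D\cup L_D$ lies in $L_D$. The sum therefore factorizes, which gives (b). $\Box$

### 3.3 Consequences of the Markov property

Markov kernels have a free parameterization by the usual expansion of moments in cumulants (Speed, 1983). Drton and Richardson (2008) give a related parameterization of bidirected graph models by connected sets.

A *cumulant system* assigns to each connected set $C$ a real function $\kappa_C(x_C\mid a)$, depending on $a$ only through $a_{\mathrm{pa}(C)}$, such that for every $v\in C$,
$$
\sum_{x_v}\kappa_C=\begin{cases}1&\text{if }C=\{v\},\\0&\text{if }|C|\ge2.\end{cases}\tag{5}
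$$
The cumulant systems form an affine space.

Let $\Pi(S)$ be the set of partitions of $S$ into connected sets, and put
$$
m_S\equiv\sum_{\pi\in\Pi(S)}\prod_{C\in\pi}\kappa_C,\qquad m_\emptyset\equiv1.\tag{6}
$$
For connected $C$ with $|C|\geq 2$, let $m'_C$ be the same sum without the one-block partition. Thus $m_C=m'_C+\kappa_C$, and $m'_C$ involves only cumulants of proper subsets of $C$.

By (5), summing over $x_v$ removes every partition in which $\{v\}$ is not a block. Also, every connected subset of $S$ lies within one district of $S$. Consequently, for $v\in S$ and $v\in C$ respectively,
$$
\sum_{x_v}m_S=m_{S\setminus\{v\}},\qquad \sum_{x_v}m'_C=m_{C\setminus\{v\}},\tag{7}
$$
and
$$
m_S=\prod_{D\text{ a district of }S}m_D.\tag{8}
$$

**Lemma 7.** *The map $\kappa\mapsto r\equiv m_V$ is a bijection from cumulant systems to Markov kernels. It is polynomial in both directions, and $r_S=m_S$ for all $S$.*

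*Proof:* Given $\kappa$, (7) shows that $m_V$ is a signed kernel with margins $m_S$. Condition (a) follows from (6), and (b) is (8).

Conversely, let $r$ be Markov. The equations $m_C=r_C$ force the recursive definition
$$
\kappa_{\{v\}}=r_{\{v\}},\qquad \kappa_C=r_C-m'_C\quad(|C|\ge2).
$$
We show by induction on the size of the sets that these are valid cumulants and that $m_S=r_S$. This is clear for singletons. For a larger connected set $C$, the function $\kappa_C$ depends on $a$ only through $a_{\mathrm{pa}(C)}$, and
$$
\sum_{x_v}\kappa_C=r_{C\setminus\{v\}}-m_{C\setminus\{v\}}=0.
$$
Here the first equality uses (7) and the second is the induction hypothesis. For disconnected $S$, the equality $m_S=r_S$ follows from (8), condition (b) and the induction hypothesis. $\Box$

### 3.4 Nested factorization of the observed distribution

**Lemma 8.** *If $r$ is Markov for $\mathcal G$, then $q_S(x)\equiv r_S(x_S\mid x)$ defines a nested system on the family of all subsets of $V$.*

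*Proof:* By (a), $q_S$ is a function of $x_{S\cup\mathrm{pa}(S)}$, and (b) gives (2). If $v\in S\setminus\mathrm{pa}(S)$, then $r_S$ does not depend on $a_v$. So $x_v$ enters $q_S$ only as a natural value, and summing over it gives (3). $\Box$

Together with Lemma 6 and (4), this recovers Becsi and Hoban's inclusion $\mathcal W\subseteq\mathcal N$.

## 4 Construction of the Hidden Variable Model

We now prove the converses of Lemmas 8 and 6.

### 4.1 Extension from the diagonal

**Theorem 9.** *Let $q$ be a nested system on a closed family $\mathcal R$. There is a Markov kernel $r=\sigma(q)$, whose entries are polynomials in those of $q$, such that*
$$
r_S(x_S\mid x)=q_S(x)\qquad\text{for all }S\in\mathcal R,\ x\in\mathfrak X_V.\tag{9}
$$

*Proof:* By Lemma 7, it suffices to construct a cumulant system with $m_S(x_S\mid x)=q_S(x)$ for all $S\in\mathcal R$. We proceed by induction on the size of the sets. Since $m_S$ involves only cumulants of subsets of $S$, later choices do not disturb earlier equalities.

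If $\{v\}\in\mathcal R$, let $\kappa_{\{v\}}(x_v\mid a)=q_{\{v\}}(x_v,a_{\mathrm{pa}(v)})$, which sums to one by (3). Otherwise any fixed signed kernel for $x_v$ given $a_{\mathrm{pa}(v)}$ will do. Unless stated otherwise we take the uniform one.

Now consider sets of size at least two. If $S\in\mathcal R$ is disconnected, its districts are smaller members of $\mathcal R$, so the required equality follows from (2) and (8). If $C$ is connected and $C\notin\mathcal R$, let $\kappa_C=0$.

It remains to treat a connected $C\in\mathcal R$. Write $H=C\setminus\mathrm{pa}(C)$ and $T=C\cap\mathrm{pa}(C)$, and define the discrepancy
$$
\Delta(x_H,x_{\mathrm{pa}(C)})\equiv q_C(x)-m'_C(x_C\mid x).
$$
For each $h\in H$,
$$
\sum_{x_h}\Delta=q_{C\setminus\{h\}}(x)-m_{C\setminus\{h\}}(x_{C\setminus\{h\}}\mid x)=0.\tag{10}
$$
Here the first equality uses (3), (7) and the fact that $m'_C$ does not depend on $a_h$. The second is the induction hypothesis, which applies because $C\setminus\{h\}\in\mathcal R$.

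The discrepancy need not sum to zero over $x_t$ for $t\in T$. However, such a vertex is a parent of $C$, so $\kappa_C$ may depend on both its natural value and its assigned value. Put
$$
\gamma_t(x_t,a_t)\equiv\begin{cases}1&\text{if }x_t=a_t,\\-1/(|\mathfrak X_t|-1)&\text{otherwise},\end{cases}
$$
and define
$$
\kappa_C(x_C\mid a)\equiv\Delta(x_H,a_{\mathrm{pa}(C)})\prod_{t\in T}\gamma_t(x_t,a_t).\tag{11}
$$
This depends on $a$ only through $a_{\mathrm{pa}(C)}$. It sums to zero over each $x_h$ by (10), and over each $x_t$ because $\gamma_t$ does. So (5) holds.

When $a=x$, every $\gamma_t$ equals one, so
$$
m_C(x_C\mid x)=m'_C(x_C\mid x)+\Delta(x_H,x_{\mathrm{pa}(C)})=q_C(x).
$$
This completes the induction. Every step is polynomial in $q$. $\Box$

In words, (11) places the discrepancy where natural and assigned values agree, and cancels it where they differ. By distributional consistency, the cancelling terms never reach the observed distribution.

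### 4.2 Realization by independent hidden variables

**Theorem 10.** *A single-world family is induced by a signed model for $\mathcal D$ if and only if it obeys distributional consistency and its fully intervened kernel is Markov for $\mathcal G$. Every Markov kernel arises in this way. The model can be chosen with non-negative kernels at all hidden vertices, using one uniform variable with at most $|\mathfrak X_V|^3$ states for each bidirected edge.*

*Proof:* Necessity is Lemma 6. By (4), it remains to realize a given Markov kernel $r$. Let $\kappa$ be its cumulant system.

*Writing the cumulants as sums of products.* Let $J$ be the set of triples $j=(C,y,c)$ with $C$ connected, $|C|\ge2$, $y\in\mathfrak X_C$ and $c\in\mathfrak X_{\mathrm{pa}(C)}$. For such a triple put $C_j=C$ and $w_j=\kappa_C(y\mid c)$. For $v\in C$ put
$$
\delta_{j,v}(x_v\mid a)\equiv 1\{a_{\mathrm{pa}(v)}=c_{\mathrm{pa}(v)}\}\left(1\{x_v=y_v\}-\frac1{|\mathfrak X_v|}\right).
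$$
By (5), subtracting from $\kappa_C$ its average over any $x_v$ leaves it unchanged. Hence
$$
\kappa_C=\sum_{j:\,C_j=C}w_j\prod_{v\in C}\delta_{j,v}.\tag{12}
$$
For each $j$, choose real numbers $w_{j,v}$ with $\prod_{v\in C_j}w_{j,v}=w_j$. Choose also a spanning tree $\tau_j$ of $C_j$ made of bidirected edges.

*Defining the mechanisms.* For each bidirected edge $e$, let $U_e$ be uniform on a set of $|J|+1$ points, independently across edges. Note that $|J|+1\le2^{|V|}|\mathfrak X_V|^2\le|\mathfrak X_V|^3$. Let $\phi_0\equiv1$ and $(\phi_j)_{j\in J}$ be real functions on this set that are orthonormal under the uniform distribution. Define
$$
k_v(x_v\mid a_{\mathrm{pa}(v)},u)\equiv\kappa_{\{v\}}(x_v\mid a)+\sum_{j:\,v\in C_j}w_{j,v}\,\delta_{j,v}(x_v\mid a)\prod_{e\in\tau_j:\,v\in e}\phi_j(u_e).\tag{13}
$$
This sums to one over $x_v$, and involves $u_e$ only for edges $e$ at $v$.

*Computing the fully intervened kernel.* Expand $E\prod_vk_v(x_v\mid a_{\mathrm{pa}(v)},U)$. In each term, every vertex $v$ selects either $\kappa_{\{v\}}$ or one index $j$ with $v\in C_j$. An endpoint of the edge $e$ contributes $\phi_j(U_e)$ if it selects an index $j$ with $e\in\tau_j$, and $\phi_0(U_e)$ otherwise.

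By independence and orthonormality, the expectation of the product of these contributions is one if the two contributions agree on every edge, and zero otherwise. Suppose they agree and $v$ selects $j$. Then every neighbor of $v$ in $\tau_j$ selects $j$, and hence so does all of $C_j$. Conversely, the contributions agree whenever each selected $j$ is selected by all of $C_j$.

The surviving terms therefore correspond to partitions $\pi\in\Pi(V)$, together with an index $j$ satisfying $C_j=C$ for each block $C$ of size at least two. Summing over these indices by (12) gives
$$
E\prod_{v\in V}k_v=\sum_{\pi\in\Pi(V)}\prod_{C\in\pi}\kappa_C=r.
$$

*Placing the mechanisms in $\mathcal D$.* For each bidirected edge $e$, choose $l_e\in L$ with hidden paths to both endpoints. Let the value at a hidden vertex $l$ be the list of values it receives from its parents, together with the $U_e$ for which $l_e=l$. This defines finite state spaces and non-negative kernels on $L$.

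When $V$ is set to $a$, each observed $v$ receives a copy of $a_{\mathrm{pa}(v)}$ and of $U_e$ for every edge $e$ at $v$. Let it apply (13) to designated copies. The resulting signed model has fully intervened kernel $r$. $\Box$

*Proof of Theorem 3(i):* We showed $\mathcal W\subseteq\mathcal N$ in §3.4. If $p\in\mathcal N$, Theorem 9 gives a Markov kernel with $r(x\mid x)=p(x)$. Theorem 10 gives a signed model with fully intervened kernel $r$. By (4), its observed distribution is $p$. $\Box$

Becsi and Hoban show that $\mathcal W$ is unchanged if negative entries are allowed only at hidden vertices. Theorem 3 therefore holds in that formulation as well.

### 4.3 Examples

In both examples all variables take the values $\pm1$.

**The triangle.** Suppose $\mathcal G$ consists of three vertices joined pairwise by bidirected edges, and let $X_1=X_2=X_3$ be uniform. Then $\kappa_{\{v\}}=1/2$, $\kappa_{\{v,w\}}=x_vx_w/4$ and $\kappa_{\{1,2,3\}}=0$. One fair sign on each edge suffices, with
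$$
k_v=\tfrac12\Big(1+x_v\sum_{e\ni v}u_e\Big).
$$

**The instrumental variable graph.** Suppose $\mathcal G$ has edges $1\to2\to3$ and $2\leftrightarrow3$. Let $X_1$ be uniform, $X_2=1$ and $X_3=X_1$. This distribution violates the inequality of Pearl (1995).

Here $\{3\}\notin\mathcal R_V$, so $\kappa_{\{3\}}=1/2$, while $\kappa_{\{2\}}=1\{x_2=1\}$. For $C=\{2,3\}$ we have $\Delta=1\{x_2=1\}x_1x_3/2$, and (11) gives
$$
\kappa_{\{2,3\}}=1\{a_2=1\}\,a_1x_2x_3/2.
$$
This is realized by one fair sign $U$, with
$$
k_2=1\{x_2=1\}+u\,a_1x_2,\qquad k_3=\tfrac12\big(1+u\,1\{a_2=1\}\,x_3\big).
$$
The kernel $r$ is negative only where $a_2=1$ and $x_2=-1$, which is off the diagonal.

This graph also shows why each variable must have at least two states. If $\mathfrak X_2$ were a single point, every signed model would make $X_1$ and $X_3$ independent, while Definition 2 would impose no constraint.

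### 4.4 Discussion of relation to earlier work

Evans (2018) also perturbs mechanisms by centered functions and links the perturbations through hidden variables. He uses the leading term to find the tangent cone of $\mathcal M$ at the uniform distribution. Formula (13) is an exact version of that idea. Because the tree functions are orthonormal, all higher-order terms are accounted for by (6), and the perturbations may have any size. Becsi and Hoban instead use tensor network decompositions on trees.

Splitting vertices and then conditioning on agreement is also used to bound quantum correlations (Van Himbeeck et al., 2019; Wolfe et al., 2021). There the extension must be non-negative, so its existence imposes inequalities. Theorem 9 shows that the nested factorization is the only obstruction to a signed extension.

## 5 The Role of Positivity

### 5.1 Agreement for positive distributions

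The next Lemma is the district formula of Tian and Pearl (2002). We include the proof because the kernels are not assumed to be non-negative.

**Lemma 11.** *Let $q$ be a nested system on $\mathcal R$, and suppose $q_S>0$ for some $S\in\mathcal R$. List $S$ in topological order as $v_1,\ldots,v_n$, and let $S_i=\{v_1,\ldots,v_i\}$. Then each $q_{S_i}$ is a margin of $q_S$, and for every district $D$ of $S$,*
$$
q_D=\prod_{i:\,v_i\in D}\frac{q_{S_i}}{q_{S_{i-1}}}>0.\tag{14}
$$

*Proof:* Since $v_i\notin\mathrm{pa}(S_i)$, all the sets $S_i$ and $D\cap S_i$ belong to $\mathcal R$. By (3), each $q_{S_i}$ is a margin of $q_S$, and hence is positive.

Sum (2) over $x_{v_n},x_{v_{n-1}},\ldots$ in turn. At each step the variable being summed occurs only in the factor for its own district, so
$$
q_{S_i}=\prod_Dq_{D\cap S_i}.
$$
No factor can vanish. Thus $q_{S_i}/q_{S_{i-1}}=q_{D\cap S_i}/q_{D\cap S_{i-1}}$ when $v_i\in D$, and the product in (14) telescopes. $\Box$

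*Proof of Theorem 3(ii):* By (i), $\mathcal N_+\subseteq\mathcal N=\mathcal W$.

For fixed hidden state spaces, the signed models form an affine space, in which the models with strictly positive kernels form a non-empty open set. A polynomial vanishing on $\mathcal M$, composed with (1), vanishes on this open set and hence everywhere. Thus $\mathcal W\subseteq\mathcal N_{\rm alg}$.

It remains to show that a strictly positive member of $\mathcal N_{\rm alg}$ lies in $\mathcal N_+$. For each $S\in\mathcal R_V$, fix one sequence of the two closure operations leading from $V$ to $S$. For any strictly positive $p$, define a function $q_S$ on $\mathfrak X_V$ by following this sequence from $q_V=p$, using summation and (14). Its entries are ratios of polynomials in $p$ that are positive whenever $p$ is.

After clearing denominators, the requirement that these functions form a nested system is a finite list of polynomial equations in $p$. By Lemmas 6, 8 and 11, the equations hold for every model with strictly positive kernels. By continuity they hold on $\mathcal M$, and therefore on $\mathcal N_{\rm alg}$. So every strictly positive member of $\mathcal N_{\rm alg}$ has a positive nested system. $\Box$

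### 5.2 Disagreement for distributions with zeros

Let $\mathcal G$ have the edges
$$
1\to2,\qquad2\to4,\qquad3\to4,\qquad4\to5,\qquad2\leftrightarrow3,\qquad3\leftrightarrow5,
$$
and let $\mathcal D$ have one hidden vertex for each bidirected edge. All observed variables take the values $\pm1$. For $0\le s<1/2$, consider the probability distribution
$$
p_s(x)=\tfrac1{16}\,1\{x_4=x_2x_3\}\left(1+s\,x_1x_2+\tfrac12x_1x_2x_5\right).
$$
The following proves Theorem 3(iii). It also shows that $\mathcal W$ need not be closed.

**Lemma 12.** *If $0<s<1/2$, then $p_s\in\mathcal W\setminus\mathcal N_+$. Further, $p_0\in\mathcal N_{\rm alg}\setminus\mathcal W$.*

*Proof:* Suppose $p_s$ has a nested system. Applying (2) and (3) to its margins gives
$$
q_1=\tfrac12,\qquad q_{23}=\tfrac14(1+s\,x_1x_2),\qquad q_2=\tfrac12(1+s\,x_1x_2),\qquad q_4=1\{x_4=x_2x_3\}.
$$
Since $p_s=q_1q_4q_{235}$,
$$
q_{235}=\tfrac18\left(1+s\,x_1x_2+\tfrac12x_1x_2x_5\right)\qquad\text{whenever }x_4=x_2x_3.\tag{15}
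$$
As $\mathrm{pa}(\{2,3,5\})=\{1,4\}$, we also have $\sum_{x_3}q_{235}=q_2q_5$ and $\sum_{x_2}q_{235}=q_{35}$. Neither $q_5$ nor $q_{35}$ depends on $x_1$.

Fix $x_4=1$, and put $\theta=\sum_{x_5}x_5q_5$ and $\rho=\sum_{x_3,x_5}x_3x_5q_{35}$. Then
$$
s\theta x_1+\rho=\sum_{x_2,x_3,x_5}(x_2+x_3)\,x_5\,q_{235}=\tfrac12x_1.
$$
Here the first equality uses the two margins just given. The second uses (15), which applies because $x_2+x_3=0$ unless $x_2x_3=1$.

Comparing $x_1=1$ with $x_1=-1$ gives $s\theta=1/2$. This is impossible when $s=0$, so $p_0\notin\mathcal N=\mathcal W$. When $0<s<1/2$ it forces $\theta>1$, so $q_5$ has a negative entry and $p_s\notin\mathcal N_+$.

Now let $0<s<1/2$ and $\theta=1/(2s)$. Define $r(x\mid a)=\tfrac12\,1\{x_4=a_2a_3\}\,r_{235}$, where
$$
r_{235}=\tfrac18\left[(1+s\,a_1x_2)(1+\theta x_5)-\theta\,a_4x_2x_3x_5\right].
$$
The last term in the brackets vanishes on summing over any one of $x_2,x_3,x_5$. Hence every proper margin of $r_{235}$ is a product of factors from $\tfrac12(1+sa_1x_2)$, $\tfrac12$ and $\tfrac12(1+\theta x_5)$, and $r$ is Markov.

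Substitution gives $r(x\mid x)=p_s(x)$, so $p_s\in\mathcal W$ by Theorem 10. Finally, $\mathcal N_{\rm alg}$ is closed and contains $\mathcal W$, so it contains $p_0=\lim_{s\downarrow0}p_s$. $\Box$

## 6 Consequences for Ordinary Causal Models

### 6.1 Distributions resulting from several experiments

Tian, Kang and Pearl (2006) and Kang and Tian (2007) study the constraints that a hidden variable DAG places on interventional distributions. The latter paper seeks the polynomial equalities by implicitization. For positive distributions, our construction determines these for every graph and every collection of target sets.

Let $\mathcal B$ be a collection of subsets of $V$. For each $B\in\mathcal B$, suppose we are given a probability kernel $p_B(x_{V\setminus B}\mid x_B)$. A model *reproduces* these kernels if $p_B(\cdot\mid b)$ is the margin of $p(V(b))$ on $V\setminus B$ for all $B\in\mathcal B$ and $b\in\mathfrak X_B$. Let $\mathcal R(\mathcal B)$ be the smallest closed family containing the sets $V\setminus B$, for $B\in\mathcal B$.

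**Theorem 13.** *The following are equivalent:*

*(i) Some signed model reproduces all the $p_B$.*

*(ii) There is a nested system on $\mathcal R(\mathcal B)$ with $q_{V\setminus B}=p_B$ for all $B\in\mathcal B$.*

*If the $p_B$ are strictly positive, then the system in (ii) is unique, and these conditions are also equivalent to:*

*(iii) The $p_B$ jointly satisfy every polynomial equation that holds for all non-negative models.*

*Proof:* By (4), the margin of $p(V(x_B))$ on $V\setminus B$ is $r_{V\setminus B}(x_{V\setminus B}\mid x)$. So (i) implies (ii) by Lemmas 6 and 8, and (ii) implies (i) by Theorems 9 and 10.

Uniqueness follows from (3) and Lemma 11. The proof of Theorem 3(ii) shows that (i) implies (iii) and that (iii) implies (ii). The only change is that the sequence of operations leading to $S$ now starts from one of the sets $V\setminus B$. $\Box$

In words, the only equality constraints are the nested factorization within each experiment and the agreement of kernels that can be computed from more than one experiment. The case $\mathcal B=\{\emptyset\}$ is the completeness theorem of Evans (2018).

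### 6.2 When negative entries can be avoided

**Theorem 14.**

*(i) Let $Z\subseteq V$ contain an endpoint of every bidirected edge. Every strictly positive $p\in\mathcal N$ has a signed model whose negative entries occur only at vertices in $Z$.*

*(ii) Let $r^0(x\mid a)=\prod_vr^0_v(x_v\mid a_{\mathrm{pa}(v)})$ be a product of strictly positive kernels, and let $p^0(x)=r^0(x\mid x)$. Every Markov kernel sufficiently close to $r^0$ is induced by a non-negative model. Every $p\in\mathcal N$ sufficiently close to $p^0$ lies in $\mathcal M$.*

*Proof:* For (i), Lemma 11 shows that all the $\kappa_{\{v\}}$ constructed in Theorem 9 are strictly positive. Each $C_j$ contains a vertex $z_j\in Z$. In (13) take $w_{j,v}=\eta$ for $v\ne z_j$, and $w_{j,z_j}=w_j\eta^{1-|C_j|}$. For small $\eta>0$, every $k_v$ with $v\notin Z$ is positive.

For (ii), Lemma 7 shows that $\kappa_{\{v\}}\to r^0_v$ and $w_j\to0$ as $r\to r^0$. Choose $|w_{j,v}|=|w_j|^{1/|C_j|}$. Then (13) is positive for $r$ close to $r^0$.

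For the last assertion, use $r^0_v$ in Theorem 9 whenever $\{v\}\notin\mathcal R_V$. The nested system of $p^0$ is $q_S(x)=\prod_{v\in S}r^0_v(x_v\mid x_{\mathrm{pa}(v)})$. For this system every $\Delta$ vanishes, and the construction returns $r^0$. By Lemma 11 the construction is continuous in $p\in\mathcal N$ near $p^0$, so the preceding paragraph applies. $\Box$

### 6.3 Identifiability

Let $\psi$ be a polynomial in the entries of $r$. By (4), examples include the probability of any event in any one world, including events that involve natural values, and contrasts of such probabilities across worlds. Say that $\psi$ is *identified* from $\mathcal B$ if it agrees on any two non-negative models that reproduce the same strictly positive kernels $p_B$.

Complete graphical criteria are known for interventional distributions (Shpitser and Pearl, 2006; Lee, Correa and Bareinboim, 2019; Kivva et al., 2022). The following algebraic criterion covers every $\psi$, for the given state spaces. Write $q(r)$ for the system of Lemma 8 restricted to $\mathcal R(\mathcal B)$, and let $\sigma$ be the map of Theorem 9 for this family.

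**Theorem 15.** *The functional $\psi$ is identified from $\mathcal B$ if and only if*
$$
\psi(r)=\psi(\sigma(q(r)))\tag{16}
$$
*holds as a polynomial identity on the affine space of cumulant systems. In that case $\psi(\sigma(q))$ is an identifying formula, where $q$ is computed from the $p_B$ by summation and (14).*

*Proof:* If (16) holds, then $\psi$ is a function of $q$, which is determined by the $p_B$ when they are strictly positive.

Conversely, let $\psi$ be identified, and let $r^0$ be the uniform kernel. Then $\sigma(q(r^0))=r^0$. For Markov $r$ near $r^0$, both $r$ and $\sigma(q(r))$ are therefore induced by non-negative models, by Theorem 14(ii). By (9), these models reproduce the same strictly positive kernels $p_B$.

Thus (16) holds on a non-empty open subset of the affine space of cumulant systems. Since both sides are polynomials, it holds everywhere. $\Box$

## References

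Abramsky, S. and A. Brandenburger (2011). The sheaf-theoretic structure of non-locality and contextuality. *New Journal of Physics* 13, 113036.

Al-Safi, S. W. and A. J. Short (2013). Simulating all nonsignaling correlations via classical or quantum theory with negative probabilities. *Physical Review Letters* 111, 170403.

Becsi, P. and M. J. Hoban (2026). Bounding classical and quantum correlations in Bayesian networks with quasiprobabilities. arXiv:2606.23372.

Degorre, J., M. Kaplan, S. Laplante and J. Roland (2009). The communication complexity of non-signaling distributions. In *Mathematical Foundations of Computer Science*.

Drton, M. and T. S. Richardson (2008). Binary models for marginal independence. *Journal of the Royal Statistical Society, Series B* 70, 287–309.

Evans, R. J. (2018). Margins of discrete Bayesian networks. *Annals of Statistics* 46, 2623–2656.

Evans, R. J. and T. S. Richardson (2019). Smooth, identifiable supermodels of discrete DAG models with latent variables. *Bernoulli* 25, 848–876.

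Henson, J., R. Lal and M. F. Pusey (2014). Theory-independent limits on correlations from generalized Bayesian networks. *New Journal of Physics* 16, 113043.

Kang, C. and J. Tian (2007). Polynomial constraints in causal Bayesian networks. In *Uncertainty in Artificial Intelligence*.

Kivva, Y., E. Mokhtarian, J. Etesami and N. Kiyavash (2022). Revisiting the general identifiability problem. In *Uncertainty in Artificial Intelligence*.

Lee, S., J. D. Correa and E. Bareinboim (2019). General identifiability with arbitrary surrogate experiments. In *Uncertainty in Artificial Intelligence*.

Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. In *Uncertainty in Artificial Intelligence*.

Richardson, T. S. (2003). Markov properties for acyclic directed mixed graphs. *Scandinavian Journal of Statistics* 30, 145–157.

Richardson, T. S., R. J. Evans, J. M. Robins and I. Shpitser (2023). Nested Markov properties for acyclic directed mixed graphs. *Annals of Statistics* 51, 334–361.

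Richardson, T. S. and J. M. Robins (2013). Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.

Richardson, T. S. and J. M. Robins (2023). Potential outcome and decision theoretic foundations for statistical causality. *Journal of Causal Inference* 11.

Shpitser, I. and J. Pearl (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. In *AAAI*.

Speed, T. P. (1983). Cumulants and partition lattices. *Australian Journal of Statistics* 25, 378–388.

Tian, J., C. Kang and J. Pearl (2006). A characterization of interventional distributions in semi-Markovian causal models. In *AAAI*.

Tian, J. and J. Pearl (2002). On the testable implications of causal models with hidden variables. In *Uncertainty in Artificial Intelligence*.

Van Himbeeck, T., J. Bohr Brask, S. Pironio, R. Ramanathan, A. B. Sainz and E. Wolfe (2019). Quantum violations in the instrumental scenario and their relations to the Bell scenario. *Quantum* 3, 186.

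Wolfe, E., A. Pozas-Kerstjens, M. Grinberg, D. Rosset, A. Acín and M. Navascués (2021). Quantum inflation: A general approach to quantum causal compatibility. *Physical Review X* 11, 021043.

Zhang, X. and Y. Wang (2024). On the physics of nested Markov models: A generalized probabilistic theory perspective. arXiv preprint.
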